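# A sharp Gabber–Kac theorem for continuum Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the defining relations of the continuum Kac–Moody algebra of an arbitrary oriented graph, or of a directed union of graphs. They are commutation relations, together with one cubic relation of each sign for each entrance into an oriented circle. Every cubic relation is necessary. For a countable graph without sinks, countably many relations suffice and finitely many never do. We also find exactly which quadratic Serre relations hold, prove simplicity, and compute the homology of the positive part in all degrees. This strengthens the main theorem of Appel, Sala and Schiffmann, and corrects it at branch points.

## 1. Setting and results

Throughout, $k$ is a field of characteristic zero.

### 1.1. Definitions

A *finite graph* is a compact one-dimensional CW complex with oriented edges and no isolated vertices. A *network* $X$ is a nonempty directed union of finite graphs, each inclusion being an orientation-preserving embedding onto a subgraph of a subdivision. Topological notions refer to any finite graph containing the sets concerned.

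Networks include oriented graphs with arbitrary valences and cycles, and rooted $\mathbb R$-trees. We regard the vertex spaces of [ASS], which are smoothed graphs oriented by their charts, as networks without sources or sinks.

An *arc* $d=(a,b]$ is the image of $(0,1]$ under an injective, positively oriented path defined on $[0,1]$. We write $s(d)=a$ and $t(d)=b$. A *circle* is the image of a simple closed positively oriented path. Two arcs ending at $p$ have the same *incoming germ* if they contain a common arc ending at $p$. Outgoing germs are defined similarly. A point is *regular* if it has exactly one germ of each kind, and is a *sink* if it has no outgoing germ.

An *interval* is a nonempty connected set that is a finite disjoint union of arcs. If an interval $\alpha$ is the disjoint union of intervals $\beta,\gamma$, we write $\alpha=\beta\oplus\gamma$ and $\gamma=\alpha\ominus\beta$. We identify intervals with their characteristic functions, and let $Q$ be the group these generate.

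For edges $d,d'$ of a finite subgraph, subdivided so as to have no loops, put
$$\langle d,d'\rangle=\delta_{d,d'}-\delta_{t(d),s(d')}.$$
This is compatible with subdivision, so it defines a bilinear form on $Q$. Put $(\mu,\nu)=\langle\mu,\nu\rangle+\langle\nu,\mu\rangle$. These conventions give the intervals described in [ASS, Lemma 6.5] and the Cartan matrices in [ASS, §6.6].

Let $\mathfrak h=Q\otimes k$ and $\zeta_\mu=\mu\otimes1$. The Lie algebra $\tilde{\mathfrak g}_X$ is generated by the abelian algebra $\mathfrak h$ and elements $x^\pm_\alpha$, one pair for each interval, subject to
$$[\zeta_\mu,x_\alpha^\pm]=\pm(\mu,\alpha)x_\alpha^\pm,\qquad
[x_\alpha^+,x_\beta^-]=\delta_{\alpha\beta}\zeta_\alpha+\xi(\alpha,\beta)\big(x^+_{\alpha\ominus\beta}-x^-_{\beta\ominus\alpha}\big).\tag{1}$$
Here $\xi(\alpha,\beta)=(-1)^{\langle\alpha,\beta\rangle}(\alpha,\beta)$, and undefined terms are zero.

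This algebra is $Q$-graded. Let $\mathfrak r_X$ be the sum of the graded ideals meeting $\mathfrak h$ trivially. The *continuum Kac–Moody algebra* is $\mathfrak g_X=\tilde{\mathfrak g}_X/\mathfrak r_X$.

### 1.2. Previous results

The algebras of the line and the circle originate in work of Sala and Schiffmann [SS]. The main theorem of Appel, Sala and Schiffmann [ASS, Theorem 6.19] states that, for a vertex space, $\mathfrak r_X$ is generated by the quadratic Serre relations
$$[x_\alpha^+,x_\beta^+]=(-1)^{\langle\beta,\alpha\rangle}x^+_{\alpha\oplus\beta},\qquad
[x_\alpha^-,x_\beta^-]=(-1)^{\langle\alpha,\beta\rangle}x^-_{\alpha\oplus\beta}.\tag{S}$$
The pairs range over an explicit uncountable set $\mathcal S_X$. Appel and Sala [AS] restate the theorem with a modified set of pairs, identify $\mathfrak r_X$ with the radical of an invariant form, and construct a quantization. I know of no later improvement of the presentation.

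The statement needs correction at branch points. Let $X$ be a line that forks into two branches. Take consecutive arcs $u,v$, with $v$ ending at the fork, and arcs $y,z$ starting there, one on each branch. Put
$$\alpha=u\oplus v\oplus y,\qquad \beta=v\oplus z.$$
Both are arcs and $X$ has no circles, so the pair lies in $\mathcal S_X$ as defined in [ASS, Proposition 6.13]. Relation (S) then reads $[x_\alpha^+,x_\beta^+]=0$. However, $(\alpha,\beta)=-1$, and (1) gives
$$[x_\alpha^-,[x_\alpha^+,x_\beta^+]]=x_\beta^+.$$
So this relation kills $\zeta_\beta$ and does not lie in $\mathfrak r_X$. By Theorem C below, imposing it gives the zero algebra. This objection does not affect the line or the circle.

### 1.3. New results

An arc $d$ *enters* a circle $C$ if its closure meets $C$ exactly in $t(d)$. An *entrance* of $C$ is the incoming germ of such an arc. Put
$$T^\pm(d,C)=[x_d^\pm,[x_d^\pm,x_C^\pm]].$$

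For a regular point $z$ and $\mu\in Q$, let $\partial_z\mu$ be the value of $\mu$ just after $z$ minus its value just before $z$. Call $D\subseteq X$ *dense* if it meets every arc and contains every non-regular point. A *$D$-interval* is an interval $\alpha$ with $\partial_z\alpha=0$ for all $z\notin D$.

**Theorem A (presentation).** Let $X$ be any network and $D$ any dense subset. Choose one entering arc for each entrance of each circle. Then $\mathfrak r_X$ is generated as an ideal by

1. the commutators $[x_\alpha^\pm,x_\beta^\pm]$, for $D$-intervals with $(\alpha,\beta)\ge0$;
2. the elements $T^\pm(d,C)$, for the chosen arcs.

In particular, no relation expressing $x^\pm_{\alpha\oplus\beta}$ as a bracket needs to be imposed. For a graph with countably many edges, $D$ can be chosen countable, and then the list is countable. Both points are new already for the line and the circle.

A *quadratic relation* is an element of $\mathfrak r_X\cap(L+[L,L])$, where $L$ is the span of $\mathfrak h$ and all the $x_\alpha^\pm$.

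**Theorem B (sharpness).** Let $X$ be any network.

1. In $\mathfrak g_X$, we have $[x_\alpha^\pm,x_\beta^\pm]=0$ if and only if $(\alpha,\beta)\ge0$. Relation (S) holds if and only if either $(\alpha,\beta)\ge0$, or $\alpha\oplus\beta$ is defined and $(\alpha,\beta)=-1$.
2. No cubic element in Theorem A lies in the ideal generated by the other cubic elements and all quadratic relations. Thus $\mathfrak r_X$ is generated by quadratic relations if and only if no circle has an entrance.
3. If $X$ has no sinks, then $\mathfrak r_X$ is not finitely generated as an ideal.

For example, the two tangent circles pictured in [ASS, §6.6] have entrances. No choice of quadratic relations presents their Lie algebra.

Call $X$ *indecomposable* if any two arcs are linked by a chain of arcs in which consecutive members contain a common arc. Every connected graph without sources or sinks is indecomposable.

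**Theorem C (simplicity).** If $X$ is indecomposable and is not a circle, then $\mathfrak r_X$ contains every proper ideal of $\tilde{\mathfrak g}_X$. In particular, $\mathfrak g_X$ is simple.

Let $\mathfrak n_X\subset\mathfrak g_X$ be the subalgebra generated by the $x_\alpha^+$.

**Theorem D (homology).** For every network and every $m\ge0$, the space $H_m(\mathfrak n_X,k)$ has a basis consisting of the classes $x^+_{C_1}\wedge\dots\wedge x^+_{C_m}$, one for each set of $m$ pairwise disjoint circles. In particular, $\mathfrak n_X$ is acyclic if $X$ has no circles.

The strategy of comparing $\mathfrak g_X$ with finite-rank Borcherds algebras comes from [ASS]. We construct the comparison directly, and do not use the results of [ASS] on Serre relations.

## 2. Intervals and a finer grading

A *mesh* $J$ is the set of half-open edges of a finite subgraph of $X$ such that

- there are no loops;
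- no two edges have the same unordered pair of endpoints;
- an edge with both endpoints on a circle of the subgraph belongs to that circle.

Dividing every edge of a finite graph into three produces a mesh. Write $J\le J'$ if every edge of $J$ is a union of edges of $J'$. Meshes form a directed set, and $Q=\bigcup_J\mathbb Z^J$.

A *$J$-interval* is an interval lying in $\mathbb Z^J$. Its edges are disjoint, so they have distinct targets. Each of its edges $d$ therefore has at most one *predecessor* in it, that is, an edge $d'$ with $t(d')=s(d)$. By connectedness, there are two possibilities.

- The interval is a *tree*: exactly one edge, its *root*, has no predecessor. Then $\langle\alpha,\alpha\rangle=1$.
- The interval is *cyclic*: every edge has a predecessor, and it consists of one circle with trees attached. Then $\langle\alpha,\alpha\rangle=0$.

**Lemma 1.** If $\alpha=\beta\oplus\gamma$, then, after possibly exchanging $\beta$ and $\gamma$, one of the following holds.

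(a) $\langle\beta,\gamma\rangle=-1$ and $\langle\gamma,\beta\rangle=0$. The interval $\gamma$ is a tree, and $\beta$ contains the root or circle of $\alpha$. We say that $\gamma$ *hangs from* $\beta$.

(b) $\langle\beta,\gamma\rangle=\langle\gamma,\beta\rangle=-1$. The interval $\alpha$ is cyclic, and $\beta,\gamma$ are trees, each containing edges of its circle.

*Proof.* The number $-\langle\beta,\gamma\rangle$ counts the edges of $\gamma$ whose predecessor lies in $\beta$. Such an edge must be the root of $\gamma$, so the number is $0$ or $1$. The same holds with $\beta,\gamma$ exchanged. The two numbers are not both zero, since $\alpha$ is connected.

If only the first equals $1$, no edge of $\beta$ has its predecessor in $\gamma$, which gives (a). If both equal $1$, both intervals are trees and every edge of $\alpha$ has a predecessor, which gives (b). ∎

In case (a), put $c=\langle\beta,\beta\rangle\in\{0,1\}$. Then $\xi(\alpha,\beta)=(-1)^c(2c-1)=-1$. Also $\langle\alpha,\gamma\rangle=0$ and $(\alpha,\gamma)=1$. So (1) reads
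$$[x_\alpha^+,x_\beta^-]=-x_\gamma^+,\qquad [x_\alpha^+,x_\gamma^-]=x_\beta^+.\tag{2}$$
In case (b), $(\alpha,\beta)=(\alpha,\gamma)=0$, so both brackets vanish.

In both cases $\xi$ is antisymmetric on these pairs. Hence there is an involution $\omega$ of $\tilde{\mathfrak g}_X$ with $\omega(x_\alpha^\pm)=-x_\alpha^\mp$ and $\omega|_{\mathfrak h}=-1$.

Now let
$$\hat Q=Q\oplus\bigoplus_{C\text{ a circle}}\mathbb Z\,\iota_C .$$
Define $\pi:\hat Q\to Q$ by $\pi|_Q=\mathrm{id}$ and $\pi(\iota_C)=C$, and pull back $(\ ,\ )$ along $\pi$. Write $\mu\ge\nu$ if $\mu-\nu$ is a sum of arcs and elements $\iota_C$. Put $\hat\alpha=\alpha$ if $\alpha$ is a tree, and $\hat\alpha=\alpha-C+\iota_C$ if $\alpha$ is cyclic with circle $C$.

In case (a) we have $\hat\alpha=\hat\beta+\hat\gamma$, and in case (b) the coefficients in (1) vanish. Thus $\deg x_\alpha^\pm=\pm\hat\alpha$ defines a $\hat Q$-grading of $\tilde{\mathfrak g}_X$.

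We shall also use the decomposition
$$\tilde{\mathfrak g}_X=\tilde{\mathfrak n}^-\oplus\mathfrak h\oplus\tilde{\mathfrak n}^+,\qquad\tilde{\mathfrak n}^\pm\text{ free on the }x_\alpha^\pm\tag{3}$$
of [ASS, Proposition 3.8]. It follows for any network from the diamond lemma [Be], by moving the $x^-$ to the left and the $x^+$ to the right. Every overlap has an element of $\mathfrak h$ in the middle, and it resolves because (1) is $Q$-homogeneous.

Let $\tilde{\mathfrak g}_J$ be defined by (1) using only $\mathfrak h_J=k^J$ and the $J$-intervals. Then $\tilde{\mathfrak g}_X=\varinjlim\tilde{\mathfrak g}_J$.

## 3. Finite models

Fix a mesh $J$. Let $I$ consist of its edges and its circles. We identify $\mathbb Z^I$ with a subgroup of $\hat Q$ through $i\mapsto\hat i$, and put $a_{ij}=(i,j)$. The definition of a mesh gives the following values.

- For edges, $a_{dd}=2$, and $a_{dd'}\in\{0,-1\}$ if $d\ne d'$.
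- For an edge and a circle, $a_{dC}=-1$ if exactly one endpoint of $d$ lies on $C$, and $a_{dC}=0$ otherwise.
- Consequently $a_{CC'}=\sum_{d\subset C'}a_{dC}\le0$, with equality exactly when $C,C'$ are equal or disjoint.

Let $P_J$ be generated by the abelian algebra $\mathfrak h_J$ and elements $e_i,f_i$ for $i\in I$, subject to
$$[\zeta_\mu,e_i]=(\mu,i)e_i,\qquad[\zeta_\mu,f_i]=-(\mu,i)f_i,\qquad[e_i,f_j]=\delta_{ij}\zeta_i,$$
$$[e_i,e_j]=[f_i,f_j]=0\quad\text{if }a_{ij}=0.$$
It has an involution $\omega$ with $\omega(e_i)=-f_i$ and $\omega|_{\mathfrak h_J}=-1$. Let $G_J$ be its quotient by the elements
$$(\operatorname{ad}e_d)^2e_j,\quad(\operatorname{ad}f_d)^2f_j\qquad(d\in J,\ j\in I,\ a_{dj}=-1).\tag{4}$$

Thus $G_J$ is the derived Borcherds algebra of $(a_{ij})$, divided by the central elements $h_C-\sum_{d\subset C}h_d$. This last quotient changes only the degree zero part. We use the following standard facts. The algebras are defined over $\mathbb Q$, so the facts hold over $k$.

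**(F1)** The quotient of $P_J$ by any subset of (4) is $\mathbb Z^I$-graded and has the form $N^-\oplus\mathfrak h_J\oplus N^+$. Here $N^+$ is the free Lie algebra on the $e_i$ modulo the imposed relations among the $e_i$, and similarly for $N^-$. This holds because each such relation is annihilated by the generators of the opposite sign [J2, §§2–3].

In particular, every *root*, meaning a nonzero degree that occurs, is positive or negative. By the commutation relations, its support is connected for the adjacency $a_{ij}\neq0$.

**(F2)** For $\mu\neq0$, the spaces $(G_J)_\mu$ and $(G_J)_{-\mu}$ are nondegenerately paired, and $[u,v]=(u|v)\zeta_{\pi(\mu)}$. This is the Gabber–Kac theorem for Borcherds algebras combined with the invariant form; see [GK], [Bo], [J1] and [K, Theorem 2.2 and §11.13].

**(F3)** For $d\in J$, the triple $e_d,\zeta_d,f_d$ acts locally finitely on $G_J$. It gives an automorphism carrying degree $\mu$ to degree $s_d\mu=\mu-(\mu,d)d$.

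**(F4)** If $N_J^+$ is the positive part of $G_J$, then $H_*(N_J^+,k)_\mu=0$ unless $(\mu,\mu)=\sum_i\mu_ia_{ii}$. This is the Casimir condition of Garland and Lepowsky [GL], extended to Borcherds algebras in [J1].

Every root $\mu$ of $G_J$ satisfies
$$(\mu,\mu)\le2.\tag{5}$$
Indeed, suppose $\mu$ is positive and $(\mu,\mu)>0$. Then $(\mu,i)>0$ for some $i$, which must be an edge. Either $\mu=i$, or $s_i\mu$ is a positive root of smaller height and the same norm. Induction proves (5).

**Proposition 2.** There is a graded homomorphism $\tilde{\mathfrak g}_J\to P_J$ that is the identity on $\mathfrak h_J$ and sends $x_i^+\mapsto e_i$, $x_i^-\mapsto f_i$ for $i\in I$.

*Proof.* Let $\alpha$ be a $J$-interval, and let $i\in I$ be its root or its circle. List its remaining edges as $d_1,\dots,d_m$, with no edge preceding its predecessor. Define
$$X_\alpha^+=[\cdots[[e_i,e_{d_1}],e_{d_2}],\dots,e_{d_m}],\qquad X_\alpha^-=-\omega(X_\alpha^+).$$
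Two such lists differ by exchanges of consecutive edges neither of which is the predecessor of the other. The corresponding generators commute, so $X_\alpha^+$ does not depend on the list.

Suppose $\gamma$ hangs from $\beta$, and $\alpha=\beta\oplus\gamma$. The generators of the non-root edges of $\gamma$ commute with $X_\beta^+$. Listing the edges of $\beta$ first, we obtain
$$X_\alpha^+=[X_\beta^+,X_\gamma^+],\qquad X_\alpha^-=-[X_\beta^-,X_\gamma^-].\tag{6}$$

We check (1) for the $X_\alpha^\pm$. The relations with $\mathfrak h_J$ follow from $\deg X_\alpha^\pm=\pm\hat\alpha$.

Suppose $\alpha\ne\beta$ and $[X_\alpha^+,X_\beta^-]\ne0$. Applying $\omega$ and exchanging $\alpha,\beta$ if necessary, we may assume by (F1) that $\hat\alpha-\hat\beta$ is positive with connected support. The elements of $\operatorname{supp}\hat\alpha$ partition $\alpha$. It follows that $\beta\subset\alpha$ and that $\alpha\setminus\beta$ is an interval. The resulting splitting is not of type (b), because then $\hat\beta$ would involve an edge of the circle of $\alpha$, whereas $\hat\alpha$ does not.

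Hence, for distinct $\alpha,\beta$, both sides of the second relation in (1) vanish unless one interval is a summand of the other in a splitting of type (a).

Now let $\gamma$ hang from $\beta$, let $\alpha=\beta\oplus\gamma$, and assume $[X_\beta^+,X_\beta^-]=\zeta_\beta$ and $[X_\gamma^+,X_\gamma^-]=\zeta_\gamma$. We have just seen that $[X_\beta^\pm,X_\gamma^\mp]=0$. Since $(\beta,\gamma)=-1$, formula (6) gives
$$[X_\alpha^+,X_\beta^-]=[\zeta_\beta,X_\gamma^+]=-X_\gamma^+,\qquad
[X_\alpha^+,X_\gamma^-]=[X_\beta^+,\zeta_\gamma]=X_\beta^+,$$
and then
$$[X_\alpha^+,X_\alpha^-]=[X_\gamma^+,X_\gamma^-]-[X_\beta^-,X_\beta^+]=\zeta_\alpha.$$
Every $J$-interval outside $I$ has a splitting of type (a), obtained by removing $d_m$. By induction, $[X_\alpha^+,X_\alpha^-]=\zeta_\alpha$ for all $\alpha$. The computation then proves (2) for every splitting of type (a). The remaining relations follow by applying $\omega$. ∎

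The next statement is classical for real roots. For a general nonvanishing theorem in Kac–Moody algebras, see Marquis [M, Theorem A].

**Proposition 3.** In $G_J$, we have $[X_\alpha^+,X_\beta^+]=0$ if and only if $(\alpha,\beta)\ge0$.

*Proof.* Each $X_\alpha^+$ is nonzero, because $[X_\alpha^+,X_\alpha^-]=\zeta_\alpha\ne0$. Attaching a hanging edge $d$ changes the degree by $s_d$. By (F3), a product of the automorphisms given there sends $X_\alpha^+$ to a nonzero multiple of $e_i$, where $i$ is the root or circle of $\alpha$. It sends $X_\beta^+$ to a nonzero element $y$ of some degree $\nu$, with $(i,\nu)=(\alpha,\beta)$.

*Both intervals are trees.* If $(\alpha,\beta)\ge0$, then $\hat\alpha+\hat\beta$ has norm at least $4$, and the bracket vanishes by (5). If $(\alpha,\beta)<0$, then $y$ has negative weight for the locally finite $\mathfrak{sl}_2$ attached to $i$. Hence $[e_i,y]\neq0$.

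*One interval is cyclic.* We may assume it is $\alpha$, so that $i=C$ is a circle. Recall that $a_{Cj}\le0$ for all $j$. Reflections do not change circle coefficients, so those of $\nu$ are nonnegative. There are three cases.

- If $\nu$ is negative, it is supported on edges. Then $(C,\nu)\ge0$. Also $y$ is a Lie polynomial in the $f_d$ with $d\in J$, so $[e_C,y]=0$.
- If $\nu$ is positive and $(C,\nu)=0$, then $a_{Cj}=0$ for all $j\in\operatorname{supp}\nu$. So $[e_C,y]=0$.
- Suppose $\nu$ is positive and $c=(C,\nu)<0$. Put $y_n=(\operatorname{ad}f_C)^ny$. If $[e_C,y]=0$, then $[e_C,y_n]=nc\,y_{n-1}$, since $a_{CC}=0$. Thus every $y_n$ is nonzero. But $\nu$ is not a multiple of $\iota_C$, so $\nu-n\iota_C$ has coefficients of both signs for large $n$. This contradicts (F1). ∎

## 4. Proof of Theorem A

Let $\mathfrak q\subset\tilde{\mathfrak g}_X$ be the ideal generated by all $[x_\alpha^\pm,x_\beta^\pm]$ with $(\alpha,\beta)\ge0$. Let $\mathfrak s$ be generated by $\mathfrak q$ and all $T^\pm(d,C)$ with $d$ entering $C$. Define $\mathfrak q_J\subseteq\mathfrak s_J\subset\tilde{\mathfrak g}_J$ in the same way, using $J$-intervals. All these ideals are $\omega$-stable, so we may compute with positive generators.

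If $\gamma$ hangs from $\beta$ and $\alpha=\beta\oplus\gamma$, then $(\alpha,\gamma)=1$. By (2),
$$[[x_\alpha^+,x_\gamma^+],x_\gamma^-]=[x_\beta^+,x_\gamma^+]-x_\alpha^+.$$
Consequently, for $J$-intervals,
$$x_{\beta\oplus\gamma}^+\equiv[x_\beta^+,x_\gamma^+]\pmod{\mathfrak q_J}.\tag{7}$$

**Proposition 4.** We have $\tilde{\mathfrak g}_J/\mathfrak s_J\cong G_J$ and $\mathfrak s=\mathfrak r_X$. The maps $G_J\to\mathfrak g_X$ are injective, and $\mathfrak g_X$ is the directed union of their images.

*Proof.* The map $\tilde{\mathfrak g}_J\to G_J$ kills $\mathfrak q_J$ by Proposition 3. If $d$ enters $C$, then $(d,C)=-1$, so $\iota_C+2d$ has norm $4$. By (5), the map also kills $T^\pm(d,C)$.

Conversely, we check that the $x_i^\pm$, for $i\in I$, satisfy the relations of $G_J$ modulo $\mathfrak s_J$. For distinct $i,j\in I$, the difference $i\ominus j$ exists only when $j$ is an edge of the circle $i$, and then $(i,j)=0$. Thus $[x_i^+,x_j^-]=0$. The relations for $a_{ij}=0$ lie in $\mathfrak q_J$.

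Suppose $a_{dj}=-1$ with $d\in J$. If $j$ is a circle entered by $d$, relation (4) is $T^\pm(d,j)$. Otherwise $d\oplus j$ exists, and one summand hangs from the other. By (7), relation (4) becomes $[x_d^\pm,x_{d\oplus j}^\pm]=0$. This holds modulo $\mathfrak q_J$, since $(d,d\oplus j)=1$.

We obtain a homomorphism $G_J\to\tilde{\mathfrak g}_J/\mathfrak s_J$, which is surjective by (7). Composing it with the first map gives the identity of $G_J$. This proves the first assertion, and shows that $\tilde{\mathfrak g}_X/\mathfrak s=\varinjlim G_J$.

We claim that every nonzero $Q$-graded ideal of $G_J$ meets $\mathfrak h_J$ nontrivially. No root lies in $\ker\pi$, because roots are positive or negative. So the part of $Q$-degree zero is $\mathfrak h_J$. Let $v\neq0$ have $Q$-degree $\mu\ne0$, and write $v=\sum_{\pi(\nu)=\mu}v_\nu$. Choose $\nu$ with $v_\nu\neq0$. By (F2), there is $w$ of degree $-\nu$ with $[v_\nu,w]=\zeta_\mu$. Every other $[v_{\nu'},w]$ vanishes, since $0\neq\nu'-\nu\in\ker\pi$. Thus $[v,w]=\zeta_\mu\neq0$, which proves the claim.

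The transition maps $G_J\to G_{J'}$ are graded and are injective on $\mathfrak h_J$. By the claim they are injective. Their union contains $\mathfrak h$ and has no nonzero graded ideal meeting $\mathfrak h$ trivially. The first property gives $\mathfrak s\subseteq\mathfrak r_X$. By (3), $\mathfrak r_X$ vanishes in degree zero, so the second property gives $\mathfrak r_X/\mathfrak s=0$. ∎

It remains to reduce the list of generators of $\mathfrak s$.

**Lemma 5.** Let $d'\subseteq d$ be arcs entering $C$, and suppose $d',d,C$ are $J$-intervals. Then $T^+(d,C)$ and $T^+(d',C)$ generate the same ideal modulo $\mathfrak q_J$.

*Proof.* We may assume $d=\gamma\oplus d'$, with $d'$ hanging from $\gamma$. Then $(\gamma,C)=0$ and $(\gamma,d)=1$. Modulo $\mathfrak q_J$, the derivation $\operatorname{ad}x_\gamma^+$ kills $x_C^+$ and $x_d^+$, and sends $x_{d'}^+$ to $x_d^+$. The derivation $\operatorname{ad}x_\gamma^-$ kills $x_C^+$ and $x_{d'}^+$, and sends $x_d^+$ to $x_{d'}^+$. Hence
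$$(\operatorname{ad}x_\gamma^+)^2T^+(d',C)\equiv2T^+(d,C),\qquad
(\operatorname{ad}x_\gamma^-)^2T^+(d,C)\equiv2T^+(d',C).\qquad∎$$

**Lemma 6.** If $D$ is dense, then $\mathfrak q$ is generated by the commutators of $D$-intervals with $(\alpha,\beta)\ge0$.

*Proof.* Let $\mathfrak q_D$ be the ideal they generate, and write $R(\alpha,\beta)=[x_\alpha^+,x_\beta^+]$. Suppose $(\alpha,\beta)\ge0$. Call $z\notin D$ *bad* if $\partial_z\alpha$ or $\partial_z\beta$ is nonzero. We prove $R(\alpha,\beta)\in\mathfrak q_D$ by induction on the finite number of bad points.

Let $z$ be bad; it is a regular point. Choose a mesh $J$ that contains both germs at $z$ and for which $\alpha,\beta$ are $J$-intervals. Choose $z_-,z_+\in D$ in the interiors of the edges ending and starting at $z$, respectively. Put $\gamma_-=(z_-,z]$ and $\gamma_+=(z,z_+]$. Then
$$(\mu,\gamma_\pm)=\pm\partial_z\mu\qquad(\mu\in\mathbb Z^J).$$

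Suppose $\partial_z\alpha\ne0$, and choose $\gamma\in\{\gamma_-,\gamma_+\}$ with $(\alpha,\gamma)=-1$. Then $\alpha\oplus\gamma$ exists, has no jump at $z$, and has no new jump outside $D$. By (1) and (2),
$$[x_\gamma^-,x^+_{\alpha\oplus\gamma}]=\pm x_\alpha^+,\qquad[x_\gamma^-,x_\alpha^+]=0.$$
After possibly exchanging $\alpha$ and $\beta$, there are three cases.

*Case 1: $\partial_z\alpha\neq0=\partial_z\beta$.* Here $(\beta,\gamma)=0$. So $[x_\gamma^-,x_\beta^+]=0$ and $(\alpha\oplus\gamma,\beta)=(\alpha,\beta)$. By induction $R(\alpha\oplus\gamma,\beta)\in\mathfrak q_D$. Applying $\operatorname{ad}x_\gamma^-$ gives $\pm R(\alpha,\beta)$.

*Case 2: $\partial_z\alpha=\partial_z\beta\ne0$.* Here $(\alpha\oplus\gamma,\beta\oplus\gamma)=(\alpha,\beta)$. By induction $R(\alpha\oplus\gamma,\beta\oplus\gamma)\in\mathfrak q_D$. Applying $(\operatorname{ad}x_\gamma^-)^2$ gives $\pm2R(\alpha,\beta)$.

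*Case 3: $\partial_z\alpha=-1$ and $\partial_z\beta=1$.* Here $\gamma=\gamma_+$ is an initial part of the root of $\beta$, so $\beta\ominus\gamma$ exists. We have
$$(\alpha\oplus\gamma,\beta)=(\alpha,\beta)+1,\qquad(\alpha\oplus\gamma,\beta\ominus\gamma)=(\alpha,\beta).$$
Thus $R(\alpha\oplus\gamma,\beta)\in\mathfrak q_D$ by Case 1, and $R(\alpha\oplus\gamma,\beta\ominus\gamma)\in\mathfrak q_D$ by induction. We conclude using
$$[x_\gamma^-,R(\alpha\oplus\gamma,\beta)]=\pm R(\alpha,\beta)\pm R(\alpha\oplus\gamma,\beta\ominus\gamma).\qquad∎$$

Two arcs representing the same entrance contain a common entering arc. So Proposition 4 and Lemmas 5 and 6 prove Theorem A. ∎

## 5. Proof of Theorem B

**Part 1.** The first assertion follows from Propositions 3 and 4. It also decides (S) when $\alpha\oplus\beta$ is undefined.

If the sum exists and is of type (a), then $(\alpha,\beta)=-1$, and (S) is (6). If it is of type (b), then $(\alpha,\beta)=-2$. In that case the two sides of (S) have different $\hat Q$-degrees and the right side is nonzero. So (S) fails.

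**Part 2.** By symmetry it suffices to treat $T^+(d,C)$. Suppose it lies in the ideal generated by quadratic relations and the other cubic elements. Since $\mathfrak r_X=\mathfrak s$ is $\hat Q$-graded, we may take the quadratic relations to be homogeneous. Only finitely many generators and relations are involved, so the same membership holds in some $\tilde{\mathfrak g}_J$. The relations used vanish in $G_J$, because $G_J$ embeds in $\mathfrak g_X$.

Let $d'\in J$ be the last edge of $d$, and put $\theta=\iota_C+2d'$. Let $P'$ be the quotient of $P_J$ by all elements of (4) except
$$\sigma=(\operatorname{ad}e_{d'})^2e_C.$$
None of the imposed relations among the $e_i$ involves only $e_{d'}$ and $e_C$. By (F1), $\sigma\neq0$ in $P'$, and the kernel of $P'\to G_J$ is concentrated in degrees $\ge\theta$.

No quadratic relation has degree $\ge\theta$. Indeed, such a degree would have the form $\hat\alpha+\hat\beta$, with both intervals containing $d'$ and one of them containing $C$. That interval would have two edges with target $t(d')$, which is impossible.

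Similarly, if $T^+(d'',C'')$ has degree $\ge\theta$, then $C''=C$ and $d'\subseteq d''$. So $d''$ represents the same entrance as $d$. The elements $T^-$ have negative degree.

It follows that the map $\tilde{\mathfrak g}_J\to P'$ from Proposition 2 kills $\mathfrak q_J$ and all the relations used. It therefore kills $T^+(d,C)$. By Lemma 5 it kills $T^+(d',C)$, whose image is $\sigma$. This is a contradiction.

The criterion for a quadratic presentation now follows from Theorem A.

**Part 3.** Suppose $\mathfrak r_X$ is finitely generated. We may take homogeneous generators. By (3), there is a mesh $J$ such that each generator is a Lie polynomial in the $x_\alpha^+$, or in the $x_\alpha^-$, for $J$-intervals $\alpha$.

Let $\Sigma$ be the set of intervals $\beta$ with $\hat\beta\le\hat\alpha$ for some $J$-interval $\alpha$. Let $\mathfrak m^\pm$ be generated by the $x_\beta^\pm$ with $\beta\in\Sigma$. Then $\mathfrak r_X$ is generated by the two spaces $\mathfrak p^\pm=\mathfrak r_X\cap\mathfrak m^\pm$.

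Let $L^-$ be the span of all the $x_\gamma^-$. By (1) and its $\hat Q$-homogeneity, the space $V=\mathfrak m^++\mathfrak h+L^-$ is stable under $\operatorname{ad}\mathfrak m^+$. The ideal $\mathfrak r_X$ is graded and meets $\mathfrak h$ and $L^-$ trivially, so $\mathfrak r_X\cap V=\mathfrak p^+$. Hence $[L^-,\mathfrak p^+]\subseteq\mathfrak p^+$.

By the PBW theorem, the ideal generated by $\mathfrak p^+$ is therefore $U(\tilde{\mathfrak n}^+)\mathfrak p^+$. The same holds with signs reversed. Thus
$$\mathfrak r_X\cap\tilde{\mathfrak n}^+\subseteq\mathfrak m^++[\tilde{\mathfrak n}^+,\tilde{\mathfrak n}^+].$$
Split any arc $A$ into consecutive arcs $A',A''$. By (7), $x_A^+-[x_{A'}^+,x_{A''}^+]\in\mathfrak r_X$. Since $\tilde{\mathfrak n}^+$ is free, the inclusion above forces $A\in\Sigma$.

In particular, every arc lies in the graph of $J$, so $X$ is that finite graph. Having no sinks, it contains a circle $C$. Let $A$ be the complement in $C$ of a short arc in the interior of an edge. Any $J$-interval $\alpha$ containing $A$ contains $C$. The $Q$-component of $\hat\alpha$ then vanishes on $C$, so $\hat A\not\le\hat\alpha$. Hence $A\notin\Sigma$, a contradiction. ∎

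## 6. Proof of Theorem C

By hypothesis, every mesh is refined by a mesh $J$ that is connected for the adjacency $a_{dd'}\ne0$ and is not a circle. We use only such meshes.

We first show that $(\ ,\ )$ is nondegenerate on $\mathfrak h$. Let $\mu=\sum\mu_dd\in k^J$ lie in its radical. For a vertex $p$, let $\mathrm{in}(p)$ and $\mathrm{out}(p)$ be the sums of the coefficients of the incoming and outgoing edges. Pairing $\mu$ with the two halves of an edge $d$ gives
$$\mu_d=\mathrm{in}(s(d))=\mathrm{out}(t(d)).$$

If $p$ has $m$ incoming and $n$ outgoing edges in $J$, then $\mathrm{out}(p)=n\,\mathrm{in}(p)$ and $\mathrm{in}(p)=m\,\mathrm{out}(p)$. When $mn\ne1$, all coefficients at $p$ therefore vanish. When $m=n=1$, the two coefficients at $p$ agree. Since $J$ is connected and is not a circle, it has a vertex of the first kind. Hence $\mu=0$.

Distinct $Q$-degrees thus have distinct $\mathfrak h$-weights, so every ideal of $\tilde{\mathfrak g}_X$ is $Q$-graded. An ideal $\mathfrak a\not\subseteq\mathfrak r_X$ must then contain some nonzero $\zeta\in\mathfrak h$.

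For every sufficiently large mesh $J$, there is $d\in J$ pairing nontrivially with $\zeta$. Then $x_d^\pm$ and $\zeta_d$ lie in $\mathfrak a$. Repeating this along adjacent edges gives $\mathfrak h_J\subseteq\mathfrak a$. Hence $\mathfrak h\subseteq\mathfrak a$. By nondegeneracy, every $x_\alpha^\pm$ lies in $\mathfrak a$, so $\mathfrak a=\tilde{\mathfrak g}_X$. ∎

## 7. Proof of Theorem D

By Proposition 4, $\mathfrak n_X$ is the directed union of the $N_J^+$, compatibly with the $\hat Q$-gradings. Therefore
$$H_m(\mathfrak n_X,k)_\mu=\varinjlim_JH_m(N_J^+,k)_\mu.$$
Only degrees $\mu\ge0$ occur. By (F4), the term indexed by $J$ vanishes unless
$$(\mu,\mu)=2\sum_{d\in J}\mu_d.\tag{8}$$

The left side is independent of $J$. If the $Q$-component of $\mu$ is nonzero, the right side is nondecreasing and unbounded under refinement. So the limit vanishes in that degree.

Now let $\mu=\sum_Cm_C\iota_C$. Condition (8) becomes $(\mu,\mu)=0$. By the values of $a_{CC'}$, this says that the circles in the support of $\mu$ are pairwise disjoint. Their generators $x_C^+$ then span an abelian subalgebra.

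The part of degree $\mu$ of the Chevalley–Eilenberg complex involves only this subalgebra. It vanishes unless every nonzero $m_C$ equals $1$. In that case it is spanned by the wedge product of the $x_C^+$, and its differential is zero. This gives the stated basis. ∎

## References

[AS] A. Appel and F. Sala, *Quantization of continuum Kac–Moody algebras*, Pure Appl. Math. Q. 16 (2020), 439–493; arXiv:1903.01413.

[ASS] A. Appel, F. Sala and O. Schiffmann, *Continuum Kac–Moody algebras*, Mosc. Math. J. 22 (2022), 177–224; arXiv:1812.08528. Statements and numbering refer to the latest arXiv version.

[Be] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

[Bo] R. Borcherds, *Generalized Kac–Moody algebras*, J. Algebra 115 (1988), 501–512.

[GK] O. Gabber and V. G. Kac, *On defining relations of certain infinite-dimensional Lie algebras*, Bull. Amer. Math. Soc. 5 (1981), 185–189.

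[GL] H. Garland and J. Lepowsky, *Lie algebra homology and the Macdonald–Kac formulas*, Invent. Math. 34 (1976), 37–76.

[J1] E. Jurisich, *An exposition of generalized Kac–Moody algebras*, Contemp. Math. 194 (1996), 121–159.

[J2] E. Jurisich, *Generalized Kac–Moody Lie algebras, free Lie algebras and the structure of the Monster Lie algebra*, J. Pure Appl. Algebra 126 (1998), 233–266; arXiv:1311.3258.

[K] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[M] T. Marquis, *On the structure of Kac–Moody algebras*, arXiv:1810.05562.

[SS] F. Sala and O. Schiffmann, *The circle quantum group and the infinite root stack of a curve*, Selecta Math. 25 (2019).
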